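\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gd}{G_n(\boldsymbol d)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\ty}{\mathfrak{t}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Critical window for asymmetry]{Critical window for asymmetry in random graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic probability that a uniform simple graph with prescribed degrees has no non-trivial automorphism. The threshold for this property was known for bounded degrees. We assume only that the $\Delta$ largest degrees sum to at most $\ell^{1-\eps}$, where $\Delta$ is the maximum degree and $\ell$ the total degree. We obtain the threshold, an explicit formula valid throughout the critical window, and generators for the automorphism group in the window. For power-law degrees with exponent $\tau>2$ and minimum degree $k\geq3$, the transition takes place at $\tau=2+1/(k-1)$.
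\end{abstract}

\maketitle

\section{Introduction}

Let $\boldsymbol d=(d_1,\ldots,d_n)$ be a graphical sequence of positive integers, and let $G=\Gd$ be chosen uniformly among the simple graphs on $[n]=\{1,\ldots,n\}$ with these degrees. Equivalently, $G$ is the configuration model conditioned on simplicity. A graph is \emph{asymmetric} when the identity is its only automorphism, and \emph{symmetric} otherwise. This paper computes the probability that $\Gd$ is asymmetric as $n\to\infty$.

We write $\Nscr_j$ for the set of vertices of degree $j$ and $n_j$ for its size. Further, $\ell=\sum_v d_v$ is the total degree, $\Delta$ is the maximum degree, and $J$ is the sum of the $\Delta$ largest degrees.

The question goes back to Erd\H{o}s and R\'enyi \cite{ER}, who proved that almost all graphs are asymmetric. Wright \cite{Wri} found the threshold for graphs with a given number of edges. Bollob\'as \cite{Bol} treated regular graphs of fixed degree, and McKay and Wormald \cite{MW} gave sufficient conditions that allow growing and unequal degrees. Kim, Sudakov and Vu \cite{KSV} settled all regular degrees between $3$ and $n-4$; see \cite{IMM} for recent algorithmic work. The automorphisms of the $2$-core of the binomial random graph are studied in \cite{LM,VZ}.

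The closest earlier work is by Brick, Gao and Southwell \cite{BGS}. They proved that for \emph{bounded} degrees the transition to symmetry occurs when $n_1$ reaches order $\sqrt n$ or $n_2$ reaches order $n$, which is also where connectivity is lost. For unbounded degrees they gave sufficient conditions, under which $\Delta$ is at most a small power of $n$. To our knowledge, the location of the threshold for unbounded degrees has remained open, and the limiting probability inside the window was unknown even for bounded degrees.

Connectivity is much better understood. Federico and van der Hofstad \cite{FH} computed its probability in the critical window, Gao and Ohapkin \cite{GO} located its threshold when $J=o(\ell)$, and Addario-Berry, Reed and Yuan \cite{ARY} study general degree sequences. The idea of \cite{FH} is to separate two tasks. A short list of small obstructions is shown to be asymptotically Poisson. All other obstructions are ruled out by an exploration process, which can die only through several downward steps that are each polynomially unlikely.

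We apply this idea to the quotient of the graph by an automorphism. It gives the threshold and the critical window for asymmetry whenever $J\leq\ell^{1-\eps}$. This class contains all sequences with $\Delta\le\ell^{1/2-\eps}$, all sequences with $\sum_v d_v^2=O(n)$, and the power laws with exponent $\tau>2$. It turns out that the thresholds for asymmetry and connectivity separate when the degrees are heavy-tailed. Besides the scheme of \cite{FH}, we use the switching method of McKay \cite{McK} in the form given to it in \cite{GO}, and the classical device of counting graphs that are invariant under a given permutation, as in \cite{Bol,MW}.

\medskip
\paragraph{\bf Notation.}
Limits are for $n\to\infty$, and an event holds \emph{with high probability} (whp) if its probability tends to one. We write $(a)_r=a(a-1)\cdots(a-r+1)$, $a_+=\max\{a,0\}$ and $0^0=1$. The number of edges of a graph $H$ is $e(H)$. The letters $C$ and $c$ denote large and small positive constants. They may change from line to line, and depend only on $\eps$ and on the quantities assumed to be fixed or bounded. All inequalities are claimed for large $n$.

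\section{Main Results}

The following condition is in force in the whole paper.

\begin{cond}[No dense core]\label{cond}
The sequence $\boldsymbol d$ is graphical, all degrees are positive, and $J\leq\ell^{1-\eps}$ for a fixed $\eps\in(0,1/2]$.
\end{cond}

Put $j_0=\lceil3/\eps\rceil$ and $\B=\{u\colon d_u\geq3\}$, and let
\[
x=\frac{2n_2}{\ell},\qquad \pi_u=\frac{\sqrt{d_u(d_u-1)}}{\ell},\qquad \pi_U=\prod_{u\in U}\pi_u .
\]
A \emph{node} is a vertex whose degree is not $2$. A \emph{thread of length $r$} is a path between two nodes, possibly equal, with $r$ interior vertices that all have degree $2$.

We now list the subgraphs that cause symmetry. Each has a \emph{type} $\ty$, which specifies its shape and a set of \emph{anchors} in $\B$. The remaining vertices of a copy of $\ty$ form its \emph{core}. Below, $3\leq j\leq j_0$. The \emph{paired} types, with parameters $\mu_\ty$, are as follows.
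\begin{itemize}
\item[$\rhd$] \emph{Tail}: a thread of length $r\geq0$ from an anchor $u$ to a vertex of degree $1$. Here $\mu_\ty=n_1x^r\pi_u$.
\item[$\rhd$] \emph{Bridge}: a thread of length $r\geq1$ between distinct anchors $u,u'$. Here $\mu_\ty=\ell x^r\pi_u\pi_{u'}$.
\item[$\rhd$] \emph{Star}: a vertex of degree $j$ whose neighbourhood is the anchor set $U$. Here $\mu_\ty=n_j\,j!\,\pi_U$.
\end{itemize}
The \emph{mirror} types, with parameters $\lambda_\ty$, are as follows.
\begin{itemize}
\item[$\rhd$] \emph{Cycle}: a component that is a cycle on $r\geq3$ vertices. Here $\lambda_\ty=x^r/(2r)$.
\item[$\rhd$] \emph{Line}: a thread of length $r\geq0$ between two vertices of degree $1$. Here $\lambda_\ty=n_1^2x^r/(2\ell)$.
\item[$\rhd$] \emph{Loop}: a thread of length $r\geq2$ from an anchor $u$ to itself. Here $\lambda_\ty=\ell x^r\pi_u^2/2$.
\item[$\rhd$] \emph{Link}: two adjacent vertices of degree $j$, each of which has the anchor set $U$ as its other $j-1$ neighbours. Here $\lambda_\ty=(n_j\,j!\,\pi_U)^2/(2\ell)$.
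\end{itemize}

A \emph{local symmetry} is a copy of a mirror type, or two copies of the same paired type. A \emph{local automorphism} exchanges two copies of one type, or reflects or rotates one mirror copy, and fixes all other vertices. Thus a graph with a local symmetry is symmetric. Define
\begin{equation}\label{eq-Phi}
\Phi_n=\prod_{\ty\text{ paired}}(1+\mu_\ty)\e^{-\mu_\ty}\prod_{\ty\text{ mirror}}\e^{-\lambda_\ty},
\end{equation}
and
\begin{equation}\label{eq-Theta}
e_j=\sum_{U\subseteq[n],\,|U|=j}\ \prod_{u\in U}\frac{d_u^2}{\ell^2},\qquad\qquad \Theta_n=\sum_{j=1}^{j_0}n_j^2e_j .
\end{equation}

\begin{thm}[Asymmetry threshold]\label{main}
Under Condition \ref{cond},
\begin{equation}\label{eq-main}
\P(\Gd\text{ \emph{is asymmetric}})=\Phi_n+o(1).
\end{equation}
Moreover, $\Gd$ is whp asymmetric if and only if $\Theta_n\to0$, and it is whp symmetric if and only if $\Theta_n+(1-x)^{-1}\to\infty$. Finally, if
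\begin{equation}\label{eq-window}
\Theta_n+(1-x)^{-1}=O(1),
\end{equation}
then whp $\Aut(\Gd)$ is generated by the local automorphisms.
\end{thm}

\begin{remark}[Bounded degrees and hubs]\label{rem}
{\rm Let $q_i$ be the sum of $d_u^2/\ell^2$ over all vertices except $i-1$ of largest degree. Then
\begin{equation}\label{eq-qi}
q_1\cdots q_j/j!\leq e_j\leq q_1\cdots q_j .
\end{equation}
For bounded degrees this gives $\Theta_n\asymp n_1^2/n+n_2^2/n^2+O(1/n)$, which is the threshold of \cite{BGS}. In general the second moment of the degrees does not determine the answer. If one vertex has degree about $n^{0.99}$ and all others have degree $3$, then $G$ is whp asymmetric. If instead two vertices have degree about $n^{a}$ with $a<1$, then $G$ is whp asymmetric for $a<3/4$ and whp symmetric for $a>3/4$.}
\end{remark}

In the connectivity window of \cite{FH} with finite second moment, $\Phi_n$ has a closed form. Let $D_n$ be the degree of a uniformly chosen vertex.

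\begin{thm}[Finite second moment and number of asymmetric graphs]\label{mainsec}
Suppose that $D_n$ converges in distribution to $D$, that $\E[D_n^2]\to\E[D^2]<\infty$, that $n_1/\sqrt n\to\rho<\infty$, and that $\P(D=2)<1$. Put $d=\E[D]$, $\nu=\E[D(D-1)]/d$, $\theta=2\P(D=2)/d$ and $\nu_*=\nu-\theta$. Then $\P(\Gd\text{ \emph{is asymmetric}})$ converges to
\begin{equation}\label{eq-phi}
\begin{split}
\varphi={}&\sqrt{1-\theta}\,\exp\Big(\frac\theta2+\frac{\theta^2}4-\frac{\rho^2}{2d(1-\theta)}\Big)\\
&\times\exp\Big(-\frac{\nu_*\theta^2}{2(1-\theta)}-\frac{\rho^2\nu_*}{2d(1-\theta^2)}-\frac{\nu_*^2\theta^2}{4(1-\theta^2)}\Big).
\end{split}
\end{equation}
The number of unlabelled asymmetric graphs with degrees $\boldsymbol d$ is
\[
\frac{(\ell-1)!!}{\prod_v d_v!\,\prod_j n_j!}\,\e^{-\nu/2-\nu^2/4}\,\varphi\,(1+o(1)).
\]
\end{thm}

The first line of \eqref{eq-phi} is the limiting probability that $G$ is connected, found in \cite{FH}. The second line accounts for loops, tails and bridges. With heavy tails, the stars take over.

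\begin{thm}[Power-law degrees]\label{mainpow}
Fix an integer $k\geq3$ and $\tau>2$. Let $d_v=\lfloor k(n/v)^{1/(\tau-1)}\rfloor$, with $d_1$ increased by one if the sum is odd, and put $\tau_k=2+1/(k-1)$. Then $\Gd$ is whp asymmetric if $\tau>\tau_k$, and whp symmetric if $\tau<\tau_k$. For $\tau=\tau_k$, the probability of asymmetry is bounded away from $0$ and $1$.
\end{thm}

These graphs are whp connected for every $\tau>2$ by \cite{GO}, so the two thresholds do separate. We stress that Condition \ref{cond} is a real restriction. It excludes dense sequences and vertices of degree $\ell^{1-o(1)}$, and we make no claim about those. For regular graphs the dense case is covered by \cite{KSV}.

\subsection{Outline of the proof}
The proof has two parts.
\begin{enumerate}
\item In Section \ref{sec-poi} we compute the probability that there is no local symmetry from the joint factorial moments of the numbers of copies. The number of local symmetries itself need not be asymptotically Poisson, since a few hubs may carry several copies of one type. This is the origin of the factors $1+\mu_\ty$.
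\item In Section \ref{sec-three} we show that under \eqref{eq-window} there are whp no further automorphisms. We explore the vertices moved by an automorphism of prime order, one orbit at a time. The ways to die after boundedly many steps are examined one by one. A longer exploration pays a power of $\ell$ for each half-edge.
\end{enumerate}
Section \ref{sec-proofs} combines the two parts.

\section{Poisson approximation of the local symmetries}\label{sec-poi}

Write $q=e_1$ and $e_0=1$. For bounded $j$,
\begin{equation}\label{eq-e}
\ell^{-1}\leq q\leq\Delta/\ell\leq\ell^{-\eps},\qquad e_{j+1}\leq qe_j,\qquad e_j\leq C\ell e_{j+1}.
\end{equation}
The last bound holds because $\sum_{u\notin U}d_u^2\geq\ell-j\Delta\geq\ell/2$ when $|U|=j$.

We begin with two lemmas on subgraph probabilities. Estimates like the first are due to McKay \cite{McK} and to Gao and Ohapkin \cite{GO}; we include the short proof. For a graph $H$ on $[n]$, let $h_v$ be the degree of $v$ in $H$.

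\begin{lem}[Conditional edge probabilities]\label{edge}
Suppose that $\P(H\subseteq G)>0$ and that $u\neq v$ are not adjacent in $H$. Put $a=d_u-h_u$ and $b=d_v-h_v$. Then
\begin{equation}\label{eq-upper}
\P(uv\in G\mid H\subseteq G)\leq\frac{ab}{\max\{\ell-2e(H)-4J,1\}} .
\end{equation}
If $e(H)$ and $d_u$ are bounded, then this probability is $(1+o(1))ab/\ell$, uniformly in $H$, $u$ and $v$.
\end{lem}

\begin{proof}
We may assume $ab\geq1$, and we consider only graphs that contain $H$. In a graph containing $uv$, choose an oriented edge $(y,z)$ outside $H$ such that $y$ is neither $u$ nor a neighbour of $u$, and $z$ is neither $v$ nor a neighbour of $v$. Replace $uv,yz$ by $uy,vz$. The neighbours of any vertex have total degree at most $J$, so there are between $\ell-2e(H)-4J$ and $\ell$ choices. A graph without $uv$ arises in at most $ab$ ways. This gives \eqref{eq-upper}.

Now let $e(H)$ and $d_u$ be bounded. In a graph without $uv$, a pair of edges $uy,vz$ outside $H$ gives a valid reverse switching unless $z$ is $y$ or a neighbour of $y$. We bound the expected number of such invalid pairs. Fix $y\neq v$ and condition on $uy\in G$. By \eqref{eq-upper}, $vy$ is an edge outside $H$ with probability at most $2b\Delta/\ell$. Next condition on all edges at $y$, which adds at most $\Delta$ edges to $H$. By \eqref{eq-upper} again, the expected number of neighbours $z$ of $y$ with $vz\in G\setminus H$ is at most $2bJ/\ell$. Hence there are on average at most $4abJ/\ell$ invalid pairs, and
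\[
\ell\,\P(uv\in G\mid H\subseteq G)\geq ab\,\P(uv\notin G\mid H\subseteq G)-4abJ/\ell .
\]
The right-hand side is $(1-o(1))ab$, by \eqref{eq-upper} and $ab=O(\Delta)=o(\ell)$.
\end{proof}

Let $\xi=2n_2/(\ell-4J)=(1+o(1))x$. To a thread of length $r$ between $u$ and $v$ we assign the \emph{factor} $f=\xi^rd_ud_v/\ell$.

\begin{lem}[Counting subgraphs and threads]\label{thread}
For every graph $H$,
\begin{equation}\label{eq-H}
\P(H\subseteq G)\leq(C/\ell)^{e(H)}\prod_v(d_v)_{h_v}.
\end{equation}
Suppose next that $x\leq1-c$. Then the expected number of $m$-tuples of distinct threads, each directed and with prescribed ends and length, is at most $C^m$ times the product of their factors. The expected number of cycle components on $r$ vertices is at most $\xi^r$.
\end{lem}

\begin{proof}
Adding the edges one at a time in \eqref{eq-upper} gives
\begin{equation}\label{eq-prod}
\P(H\subseteq G)\leq\prod_v(d_v)_{h_v}\Big/\prod_{i<e(H)}\max\{\ell-2i-4J,1\}.
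\end{equation}
For integers $M\geq c\ell$ and $m\leq M$ we have
\begin{equation}\label{eq-gm}
\prod_{i<m}\max\{2M-2i-4J,1\}\geq(\ell/C)^m .
\end{equation}
Indeed, the terms decrease, so it suffices to take $m=M$. The product is then at least $(M-2J)!$, and $J\log\ell=o(\ell)$. Taking $2M=\ell$ proves \eqref{eq-H}.

Threads with $R$ interior vertices in total have $R+m$ edges, and these vertices can be chosen in at most $(n_2)_R$ ways. Combine this with their contribution $2^R$ to the numerator of \eqref{eq-prod}, and with the first $R$ terms of the denominator. The result is
\[
\prod_{i<R}\frac{2n_2-2i}{\ell-4J-2i}\leq\xi^R .
\]
For the other $m$ terms use \eqref{eq-gm} with $2M=\ell-2R\geq\ell-2n_2$. The same calculation with $m=0$ applies to cycles.
\end{proof}

The \emph{weight} of a type is $\omega_\ty=\mu_\ty^2$ if it is paired, and $\omega_\ty=\lambda_\ty$ otherwise. Let $\Omega_n=\sum_\ty\omega_\ty$. Since $\mu^2/(2+2\mu)\leq\mu-\log(1+\mu)\leq\mu^2/2$,
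\begin{equation}\label{eq-sandwich}
\e^{-\Omega_n}\leq\Phi_n\leq\exp\Big(-\frac{\Omega_n}{2+2\sqrt{\Omega_n}}\Big),
\end{equation}
with $\Phi_n=0$ if $\Omega_n=\infty$. A \emph{family} consists of all types of one of the seven kinds with a given $r$ or $j$. Put $e_j^\B=\sum_{U\subseteq\B,|U|=j}\pi_U^2$. When the total degree of $\B$ is at least $c\ell$, we have for bounded $j$
\begin{equation}\label{eq-eB}
e_j^\B\leq C\ell e^\B_{j+1},\qquad e_j^\B\leq e_j\leq Ce_j^\B .
\end{equation}
The first bound is proved as in \eqref{eq-e}. It implies the last, because vertices outside $\B$ contribute at most $2/\ell$ to $q$, so that $e_j\leq C\sum_ie^\B_{j-i}\ell^{-i}$.

\begin{lem}[The window]\label{window}
The sequence $\Omega_n$ is bounded if and only if \eqref{eq-window} holds. In that case $c\Theta_n\leq\Omega_n\leq C\Theta_n$, and the expected number of local symmetries is $O(1)$. The types with $r>R$ contribute $O((1-c)^R)$ to this expectation and to $\Omega_n$.
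\end{lem}

\begin{proof}
Either assumption gives $x\leq1-c$ and $n_1=O(\sqrt\ell)$; for $\Omega_n$, look at cycles and lines. So \eqref{eq-eB} applies. By \eqref{eq-e}, the weight of a family is at most $Cx^rn_1^2e_1$ for tails and lines, $Cx^{r-1}n_2^2e_2$ for bridges, $Cx^{r-2}n_2^2e_2$ for loops and cycles, and $Cn_j^2e_j$ for stars and links. Conversely, by \eqref{eq-eB}, the shortest tails, the shortest bridges and the stars have total weight at least $c\Theta_n$. By Lemma \ref{thread}, the expected numbers of local symmetries obey the same upper bounds with $\xi$ in place of $x$.
\end{proof}

Call a copy \emph{active} if it belongs to a local symmetry. Call a type \emph{crowded} if it is a star with at least two anchors of degree at most $j_0$, or a link with at least one such anchor.

\begin{lem}[Separation of active copies]\label{sep}
The crowded types have total weight $O(q)$, and whp none of them has an active copy. In any graph, the active copies of uncrowded types have disjoint cores, and no vertex of these cores is an anchor of such a copy.
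\end{lem}

\begin{proof}
The sum of $\pi_u^2$ over vertices of degree at most $j_0$ is $O(1/\ell)$. So the crowded stars and links of degree $j$ have weight $O(q^{j-2})$, and \eqref{eq-H} gives the first claim.

A vertex of degree at most $2$ lies in exactly one thread or cycle component, and is never an anchor. An anchor of a tail, bridge or loop has a neighbour outside $\B$, so it is not in the core of a star or link. It remains to consider active stars and links. Each vertex $u$ in their cores has a \emph{twin} $u'$, meaning that the transposition of $u$ and $u'$ is an automorphism. Both have degree at most $j_0$.

Suppose that such a $u$ lies in the anchor set $U$ of twins $v,w$, which form two stars or one link. If $u'\notin\{v,w\}$, then $u'\in U$ as well, and the type is crowded. If $u'=v$, say, then $w$ is adjacent to $v$. So $v,w$ form a link with anchor $u$, which is again crowded. Hence no core vertex is an anchor. Finally, if $v$ lay in two cores, one of them would be the core $\{v,u\}$ of a link, and $u$ would be an anchor of the other copy.
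\end{proof}

To treat $\Omega_n\to\infty$ later, we let the cores be restricted. Given sets $\Nscr'_j\subseteq\Nscr_j$ of sizes $n_j'$, we then count only copies whose cores lie in $\bigcup_j\Nscr_j'$. The parameters $x$, $\mu_\ty$ and $\lambda_\ty$ are computed with $n_j'$ in place of $n_j$.

\begin{thm}[Probability of no local symmetry]\label{poi}
Take a fixed finite set of families, with cores restricted as above, such that $n_j'\to\infty$ for each degree $j$ occurring in their cores. Suppose that their total weight is bounded. If any of them has anchors, suppose also that $\B$ has total degree at least $c\ell$. Then the probability that these types give no local symmetry is $\Phi'_n+o(1)$, where $\Phi_n'$ is the product \eqref{eq-Phi} over these types.
\end{thm}

\begin{proof}
By Lemma \ref{sep} we may discard the crowded types. Let $N_\ty$ be the number of copies of $\ty$. For an integer $N\geq0$,
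\[
\mathbf 1_{\{N=0\}}=\sum_{k\geq0}(-1)^k\binom Nk,\qquad \mathbf 1_{\{N\leq1\}}=\sum_{k\geq0}(-1)^k(1-k)\binom Nk .
\]
Use the first identity for mirror types and the second for paired types. The required probability becomes $\sum_\bk a(\bk)M(\bk)$, where $a(\bk)$ is the product of the coefficients and
\[
M(\bk)=\E\prod_\ty\binom{N_\ty}{k_\ty}.
\]
Only indices with $k_\ty\neq1$ for every paired $\ty$ contribute. Replacing each $N_\ty$ by an independent Poisson variable shows that $\Phi_n'=\sum_\bk a(\bk)P(\bk)$, where
\[
P(\bk)=\prod_{\ty\text{ paired}}\frac{\mu_\ty^{k_\ty}}{k_\ty!}\prod_{\ty\text{ mirror}}\frac{\lambda_\ty^{k_\ty}}{k_\ty!}.
\]

All copies counted by $M(\bk)$ are active. By Lemma \ref{sep} their cores are disjoint and avoid the anchors, so the copies share no edges. Since $d_u\leq2\ell\pi_u$ on $\B$, the bound \eqref{eq-H} gives $M(\bk)\leq C^{|\bk|}P(\bk)$ with $|\bk|=\sum_\ty k_\ty$. The $\mu_\ty$ are bounded, so
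\[
\sum_\bk(2C)^{|\bk|}|a(\bk)|P(\bk)\leq\exp\Big(O\Big(\sum_\ty\omega_\ty\Big)\Big)=O(1).
\]
The terms with $|\bk|>L$ therefore contribute $O(2^{-L})$ to both series. It suffices to compare the terms with $|\bk|\leq L$ for a fixed $L$.

Call an anchor $u$ \emph{small} if $d_u\leq\ell^{1/4}$. Call $\bk$ \emph{regular} if each small anchor that occurs belongs to only one type with $k_\ty>0$, and this type is either paired with $k_\ty=2$ or a mirror with $k_\ty=1$. By \eqref{eq-eB}, the types with a given anchor $u$ carry at most a fraction $Cd_u^2/\ell$ of the weight of their family. For small $u$, their weight is thus $O(\ell^{-1/2})$. Hence the sum of $\omega_\ty\omega_{\ty'}$ over pairs of types with a common small anchor is $O(\ell^{-1/2})$. Likewise, the sum of $\omega_\ty^{3/2}$ over types with a small anchor is $O(\ell^{-1/4})$. It follows that the irregular indices contribute $o(1)$ to both series.

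Let $\bk$ be regular, and let $H$ be the union of a possible collection of copies. Each edge of $H$ has an end in a core, where degrees are bounded. So Lemma \ref{edge} gives
\[
\P(H\subseteq G)=(1+o(1))\,\ell^{-e(H)}\prod_v(d_v)_{h_v}.
\]
A small anchor has $h_u=2$ and contributes exactly $(\ell\pi_u)^2$. Any other anchor contributes $(1+o(1))(\ell\pi_u)^{h_u}$. A core vertex of degree $j$ contributes $j!$, and can be chosen in $(1+o(1))n_j'$ ways. We divide by $k_\ty!$ for each type, by $2r$ for each cycle, and by $2$ for each other mirror copy. This gives $M(\bk)=(1+o(1))P(\bk)$ uniformly, as required.
\end{proof}

\section{Asymmetry among vertices of degree at least three}\label{sec-three}

Throughout this section we assume \eqref{eq-window}. Our aim is the following result.

\begin{thm}[Only local automorphisms]\label{three}
If \eqref{eq-window} holds, then whp $\Aut(G)$ is generated by the local automorphisms.
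\end{thm}

Fix $\gamma=\eps^2/40$ and $K=\lceil20/\gamma\rceil$, and note that $K\geq2j_0$. By \eqref{eq-window} and \eqref{eq-e},
\begin{equation}\label{eq-bounds}
\xi\leq1-c,\qquad n_j^2e_j\leq C\ \ (j\leq K),\qquad \xi^2\ell^2e_2\leq C,\qquad \xi^2q\leq C/\ell .
\end{equation}
For $j>j_0$ we used $n_j^2e_j\leq\ell^{2-\eps j}$.

We first factor out the local automorphisms. By Lemma \ref{sep}, we may assume that no active copy is crowded. Order the copies of each type. For every mirror copy, also choose one of the natural enumerations of its core; there are $2r$ for a cycle and two otherwise. Automorphisms map types to types. Let $\Gamma_0$ be the subgroup of those that respect all these orders and enumerations.

By Lemma \ref{sep}, the local automorphisms of one type fix the cores and anchors of the active copies of all other types. So any automorphism can be composed with local ones to give an element of $\Gamma_0$. We must therefore show that whp $\Gamma_0$ is trivial. An element of $\Gamma_0$ that fixes $\B$ pointwise fixes every type, hence every copy, and hence every vertex of degree at most $2$. Thus, if $\Gamma_0$ is not trivial, it contains an element $\sigma$ of prime order $p$ that moves some $v_1\in\B$.

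We explore the moved nodes, starting at $v_1$. Each orbit that we find has one representative, and only half-edges at representatives become active.
\begin{itemize}
\item[{\tt Start}] Activate the half-edges of $v_1$ in any order, and record $d_{v_1}$.
\item[{\tt Step}] Take the first active half-edge $h$ and deactivate it. Follow its thread to the last half-edge $h'$, and record the length $r$ and which of the following cases occurs.
\begin{itemize}
\item[(N)] $h'$ is at a moved node in a new orbit. Make this node the representative, record its degree $j$, and activate its other half-edges in any order.
\item[(F)] $h'$ is at a fixed node $u$. Record $u$.
\item[(P)] $h'=\sigma^gh''$ for another active half-edge $h''$. Record $g\in\mathbb Z_p$ and the position of $h''$ in the list, and deactivate $h''$.
\item[(I)] $h'$ is in the orbit of $h$. Then $p=2$ and $\sigma$ reverses the thread.
\end{itemize}
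\end{itemize}
These cases are exhaustive, because each step uses up a whole orbit of threads. The number of active half-edges changes by $j-2$, $-1$, $-2$ and $-1$ respectively, and we stop when it is zero. The record is called the \emph{code}. A \emph{realisation} of a code is a choice of the nodes $\sigma^gv_i$, where the $v_i$ are the representatives, and of distinct threads in $G$ as prescribed by the code.

Let $S$ be the union of the orbits found. Let $j_1,\ldots,j_k$ be their degrees, and put $s=\sum_ij_i$. Give the four kinds of step the weights
\[
\text{(N)}\ \ \xi^rn_j/\ell,\qquad \text{(F)}\ \ \xi^rd_u/\ell,\qquad \text{(P)}\ \ \xi^r/\ell,\qquad \text{(I)}\ \ (\xi^r/\ell)^{1/2}.
\]
Let $w$ be $n_{j_1}$ times the product of the weights of all steps, and let $W=w\prod_ij_i^{j_i}$. Then
\begin{equation}\label{eq-W}
W^p=\prod_{v\in S}n_{d_v}\prod_{\text{threads meeting }S}f .
\end{equation}
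In particular, $W$ does not depend on the orders chosen during the exploration.

\begin{lem}[Counting explorations]\label{codes}
The expected number of realisations of a code is at most $C^{ps}W^p$. For given $p$, $s$ and $W_0$, the probability that $G$ admits an exploration with these values of $p,s$ and with $W\leq W_0$ is at most $nC^{ps}W_0^{p-1}$.
\end{lem}

\begin{proof}
There are at most $\prod_in_{j_i}^p$ choices for the nodes, after which the code gives the ends and lengths of at most $ps$ threads. So the first claim follows from Lemma \ref{thread} and \eqref{eq-W}.

The same $\sigma$ and $v_1$ can be explored in at least $\prod_i(j_i-1)!$ ways, by changing the orders of activation. These give distinct pairs of a code and a realisation. Also, $W/\prod_i(j_i-1)!\leq C^sw$. The probability in question is therefore at most $C^{ps}W_0^{p-1}\sum w$, where the sum is over the codes with the given $p$ and $s$. At each step, the weights of all possible continuations sum to $O(1)$. This uses $\xi\leq1-c$, the identities $\sum_jn_j=n\leq\ell$ and $\sum_ud_u=\ell$, and the fact that (P) has at most $ps\leq\ell$ options for each $r$. There are at most $s$ steps, so $\sum w\leq nC^s$.
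\end{proof}

Call $v\in S$ \emph{low} if $d_v\leq K$, and \emph{high} otherwise. A half-edge at a low node is \emph{inner} if its thread ends at a low node of $S$, and \emph{outer} otherwise. We use the same words for the threads. Suppose that a low node $v$ has degree $j$ and $i$ inner half-edges, and that its outer threads have ends and lengths $(u_t,r_t)$ for $t\leq j-i$. Put
\begin{equation}\label{eq-A}
A(v)=n_j\,\ell^{-i/2}\prod_{t=1}^{j-i}\frac{\xi^{r_t}d_{u_t}}{\ell}.
\end{equation}
As $G$ is simple, the $u_t$ with $r_t=0$ are distinct. Let $a_{j,i}^2$ be the sum of the squares of \eqref{eq-A} over all lists with this property. In \eqref{eq-W}, the low nodes and the threads that meet them contribute at most
\begin{equation}\label{eq-low}
K^{ps}\prod_{v\text{ low}}A(v)\prod_{\text{inner threads}}\xi^r .
\end{equation}

\begin{lem}[Contribution of one node]\label{one}
For $0\leq i\leq j\leq K$,
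\[
a_{j,i}^2\leq Cn_j^2e_{j-i}\ell^{-i}\leq C .
\]
The lists with some $r_t\geq1$ contribute at most $Cn_j^2e_{j-i-1}\ell^{-i}\xi^2q$ to $a_{j,i}^2$.
\end{lem}

\begin{proof}
The lists with exactly $b$ positive lengths contribute at most
\[
Cn_j^2\ell^{-i}e_{j-i-b}(\xi^2q)^b .
\]
Now use $\xi^2q\leq C/\ell$ and $e_t\leq C\ell e_{t+1}$, and then $n_j^2e_j\leq C$.
\end{proof}

The next lemma deals with explorations that stop early. It also explains the list of types in Section 2.

\begin{lem}[No early death]\label{early}
Whp, no $\sigma\in\Gamma_0$ of prime order has an exploration with $s\leq K$.
\end{lem}

\begin{proof}
Here all nodes of $S$ are low, and outer threads end at fixed nodes. Erasing the lengths, the fixed nodes and the shifts $g$ from a code leaves one of boundedly many shapes. Consider a class of codes of one shape, and let $Z$ be the sum of $W^2$ over its lengths and fixed nodes. By Lemma \ref{codes}, the expected number of its realisations is at most $\sum_{p\geq2}p^KC^{pK}Z^{p/2}$. So we may discard the class if $Z=o(1)$. By \eqref{eq-low}, $Z$ is at most $C$ times the product of the numbers $a_{j,i}^2$ of its orbits, each of which is bounded.

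If an orbit has $i\geq2$, then $j\geq3$, because nodes do not have degree $2$. Then $a_{j,i}^2\leq C\ell^{2-i}q^{j-i}=O(q)$, and we discard the shape. Since the orbits are connected through inner threads, three possibilities remain:
\begin{enumerate}
\item[(a)] one orbit and no inner thread;
\item[(b)] one orbit and one reversed inner thread;
\item[(c)] two orbits joined by one orbit of inner threads.
\end{enumerate}

We next discard codes with a thread of positive length. If this thread is outer, then its orbit has $j\geq3$. By Lemma \ref{one} and \eqref{eq-bounds}, this orbit contributes at most
\[
C(\xi^2\ell^2e_2)\,q^{j-2}=O(q)\quad\text{if }i=0,\qquad C(\xi^2\ell q)\,q^{j-2}=O(q)\quad\text{if }i=1 .
\]
If the thread is inner, then summing over its length gives a factor $O(\xi)$. Since $j_1\geq3$,
\[
Z\leq C\xi a_{j_1,1}^2\leq C\xi\ell e_2\leq C\sqrt{e_2}=O(q).
\]
So all threads are edges. Each fixed neighbour of $S$ is a node with at least $p$ neighbours, and hence lies in $\B$. An orbit of degree $j>j_0$ has $a_{j,i}^2\leq C\ell^{2-\eps j}=o(1)$, so we may also assume that all degrees in $S$ are at most $j_0$.

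In case (a), $\sigma$ now permutes $p$ stars of one type cyclically. In case (b) it reflects a link. Both are impossible for $\sigma\in\Gamma_0$.

In case (c), let the representatives have degrees $j,j'$ and sets of fixed neighbours $U,U'$. If $U=U'$, then $\sigma$ permutes $p$ links of one type cyclically, which is again impossible. Otherwise, after exchanging the two orbits if necessary, there is a vertex $u\in U'\setminus U$. Then $j'\geq3$ and
\[
W^2\leq C\Big(n_j^2\prod_{y\in U\cup\{u\}}\frac{d_y^2}{\ell^2}\Big)\Big(\frac{n_{j'}^2}{\ell^2}\prod_{y\in U'\setminus\{u\}}\frac{d_y^2}{\ell^2}\Big).
\]
Summing gives $Z\leq Cn_j^2e_j\,q^{j'-2}=O(q)$, which completes the proof.
\end{proof}

For longer explorations, a bound on each single $W$ is enough.

\begin{lem}[Long explorations have small weight]\label{late}
Whp, every exploration with $s>K$ has $W\leq\ell^{-\gamma s/3}$.
\end{lem}

\begin{proof}
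We first fix two typical properties of $G$. By Lemma \ref{window} and Markov's inequality, whp no type has more than $\log\ell$ copies.

A \emph{piece} is a single node, or two nodes joined by exactly one thread, such that their degrees are less than $j_0$ and all their other threads leave the piece. Its weight $b$ is $A(v)$ with $i=0$ in the first case. In the second case it is $\xi^rA(v)A(v')$ with $i=1$, where $r$ is the length of the joining thread. Call the piece \emph{heavy} if $b>\ell^{-1/10}$. Describe a piece by its degrees, its lengths and its outside ends. By Lemma \ref{thread}, the expected number of pieces with a given description is at most $Cb$. By Lemma \ref{one}, the sum of $b^2$ over all descriptions is bounded. So the expected number of heavy pieces is $O(\ell^{1/10})$, and whp there are at most $\ell^{1/5}$.

Assume both properties, and take an exploration with $s>K$. Let $T=ps$ be the total degree of $S$, and split it as $T=T_{\rm low}+T_{\rm high}$. We bound the three parts of \eqref{eq-W}. All terms $o(T)$ below are uniform over the explorations.

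\smallskip
\emph{Low nodes.} Call a low node \emph{strong} if $i\geq2$ or $j\geq j_0$, and \emph{weak} otherwise. Each half-edge contributes at most $\ell^{-\eps}$ to \eqref{eq-A}, and two inner ones together cancel $n_j$. Hence $A(v)\leq\ell^{-\eps(j-2)}$ if $i\geq2$, and $A(v)\leq\ell^{1-\eps j}$ always. So strong nodes satisfy $A(v)\leq\ell^{-\eps j/3}$, while weak nodes satisfy $A(v)\leq C$ by Lemma \ref{one}.

The weak nodes that are joined by a thread to a strong node have total degree at most $j_0$ times that of the strong nodes. So these weak nodes and the strong nodes together gain a factor $\ell^{-\eps/(3+3j_0)}\leq\ell^{-\gamma}$ per half-edge in \eqref{eq-low}, up to a constant per node. The other weak nodes form disjoint pieces. A piece that is not heavy gains $\ell^{-1/(20j_0)}\leq\ell^{-\gamma}$ per half-edge.

Suppose that one of these pieces is heavy. It has an outer thread to some $u\in S$, since otherwise its images under $\sigma$ would make up $S$ and $s\leq2j_0\leq K$. The node $v$ at which this thread starts has $A(v)\leq d_u\ell^{-1/2}a_{j,i+1}$. Thus $\ell^{-1/10}<b\leq Cd_u\ell^{-1/2}$, and so $T\geq d_u\geq c\ell^{2/5}$. All heavy pieces together then have total degree $O(\ell^{1/5})=o(T)$. In every case, \eqref{eq-low} is at most
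\begin{equation}\label{eq-part1}
\ell^{-\gamma T_{\rm low}+o(T)} .
\end{equation}

\emph{Remaining threads.} At least $(T_{\rm high}-T_{\rm low})_+/2$ threads meet $S$ but no low node of $S$. Each of them has $f\leq\ell$. Call such a thread \emph{expensive} if $f>\ell^{-\eps/2}$. An expensive thread from a high node $v$ has length $O(\log\ell)$, and its other end $u$ has $d_u>\ell^{1-\eps/2}/d_v$. If there are $t$ vertices of such a degree, then
\[
\min\{t,\Delta\}\,\ell^{1-\eps/2}/d_v\leq J\leq\ell^{1-\eps},
\]
which forces $t\leq d_v\ell^{-\eps/2}$. At most $\log\ell$ of these threads have the same ends and length. So $v$ meets $O(d_v\ell^{-\eps/2}\log^2\ell)$ expensive threads, and there are $o(T)$ in total. Since $\eps/4\geq\gamma$, the remaining threads contribute at most
\begin{equation}\label{eq-part2}
\ell^{-\gamma(T_{\rm high}-T_{\rm low})_++o(T)} .
\end{equation}

\emph{High nodes.} There are at most $T/K\leq\gamma T/20$ of them, and each contributes $n_{d_v}\leq\ell$.

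\smallskip
Finally, $T_{\rm low}+(T_{\rm high}-T_{\rm low})_+\geq T/2$. Multiplying the three bounds gives
\[
W^p\leq\ell^{-\gamma T/2+\gamma T/20+o(T)}\leq\ell^{-\gamma ps/3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
If $\Gamma_0$ is not trivial, then one of its elements of prime order has an exploration. By Lemmas \ref{early} and \ref{late}, we may assume that $s>K$ and $W\leq\ell^{-\gamma s/3}$. By Lemma \ref{codes}, the probability of such an exploration is at most
\[
\sum_{p\geq2}\sum_{s>K}nC^{ps}\ell^{-\gamma(p-1)s/3}\leq\sum_{p\geq2}\sum_{s>K}\ell^{1-\gamma(p-1)s/4}=o(1),
\]
because $\gamma K\geq20$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion is Theorem \ref{three}. To prove \eqref{eq-main} we may pass to subsequences, so we assume that $\Omega_n$ is bounded or tends to infinity.

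Let $\Omega_n$ be bounded. Then \eqref{eq-window} holds by Lemma \ref{window}. By Theorem \ref{three}, it suffices to find the probability that there is no local symmetry. We may assume that each $n_j$ with $j\leq j_0$ is bounded or tends to infinity. The families whose cores use a bounded class $\Nscr_j$ have weight $o(1)$, since $q\to0$. For $r\leq R$ they whp give no local symmetry, by \eqref{eq-H}. Apply Theorem \ref{poi} to the remaining families of stars and links, and to the remaining families with $r\leq R$, without restricting the cores. By Lemma \ref{window}, the probability of no local symmetry is $\Phi_n+O((1-c)^R)+o(1)$. Now let $R\to\infty$.

Let $\Omega_n\to\infty$. Then $\Phi_n\to0$ by \eqref{eq-sandwich}, and we must show that whp there is a local symmetry. If $x\to1$, then Theorem \ref{poi} for cycles shows that the probability of having none is at most $\exp(-\sum_{r=3}^R1/(2r))+o(1)$ for every $R$. So assume $x\leq1-c$.

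The weights now decay geometrically in $r$. Along a subsequence, therefore, one of the following families has weight tending to infinity: the shortest lines, tails, bridges or loops, or the stars or links of some degree. We choose the lines if possible. If this is not possible, then $n_1=O(\sqrt\ell)$, and $\B$ has total degree at least $c\ell$.

The weight of the chosen family is $\kappa_nn_j^2$ for a single $j$, where $\kappa_n=O(q)\to0$. Fix $M$, and restrict the cores to a subset of $\Nscr_j$ of size $\lceil\sqrt{M/\kappa_n}\rceil$. The restricted weight tends to $M$. By Theorem \ref{poi} and the argument for \eqref{eq-sandwich}, the probability of no local symmetry is at most $\exp(-M/(2+2\sqrt M))+o(1)$. Letting $M\to\infty$ completes the proof of \eqref{eq-main}.

By \eqref{eq-sandwich}, $\Phi_n\to1$ if and only if $\Omega_n\to0$, and $\Phi_n\to0$ if and only if $\Omega_n\to\infty$. The two criteria follow from Lemma \ref{window}, applied along subsequences. For the first we also use $x^2\leq Cn_2^2e_2$, which shows that $\Theta_n\to0$ implies \eqref{eq-window}.
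\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsec}]
The assumptions give $\Delta=o(\sqrt n)$ and $J\leq(\Delta\sum_vd_v^2)^{1/2}=O(n^{3/4})$. So Condition \ref{cond} holds with $\eps=1/5$. Further, $x\to\theta<1$, $\ell\sum_{u\in\B}\pi_u^2\to\nu_*$ and $\max_u\ell\pi_u^2\to0$. As $q=O(1/n)$, the stars and links have weight $o(1)$. All $\mu_\ty$ tend to zero uniformly, so
\[
-\log\Phi_n=\sum_{\ty\text{ mirror}}\lambda_\ty+\frac12\sum_{\ty\text{ paired}}\mu_\ty^2+o(1).
\]
The cycles contribute $-\frac12\log(1-\theta)-\theta/2-\theta^2/4$ in the limit. The lines, loops, tails and bridges contribute
\[
\frac{\rho^2}{2d(1-\theta)},\qquad\frac{\nu_*\theta^2}{2(1-\theta)},\qquad\frac{\rho^2\nu_*}{2d(1-\theta^2)},\qquad\frac{\nu_*^2\theta^2}{4(1-\theta^2)},
\]
respectively. This proves \eqref{eq-phi}. Under these assumptions, the number of simple graphs with degrees $\boldsymbol d$ is $(1+o(1))\e^{-\nu/2-\nu^2/4}(\ell-1)!!/\prod_vd_v!$, see \cite{Jan}. Each asymmetric isomorphism class contains exactly $\prod_jn_j!$ of them, which gives the count.
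\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpow}]
Put $\alpha=1/(\tau-1)\in(0,1)$. Then $\ell\asymp n$, $\Delta\asymp n^\alpha$ and
\[
J=O(n^\alpha\Delta^{1-\alpha})=O(n^{1-(1-\alpha)^2}).
\]
The $t$th Erd\H{o}s--Gallai inequality holds for $t\leq\Delta$ because $J\leq n-\Delta$, and it is trivial for $t>\Delta$. So Condition \ref{cond} holds for all small $\eps$, and we choose $\eps$ with $j_0\geq k$.

We have $n_j=0$ for $j<k$, so $x=0$, while $n_k\asymp n$. Deleting boundedly many of the largest degrees changes $q$ by at most a constant factor. Hence \eqref{eq-qi} gives $\Theta_n\asymp n^2q^k$. If $\tau\geq3$, then $q=O(n^{-1}\log n)$ and $\Theta_n\to0$. If $\tau<3$, then $q\asymp n^{2\alpha-2}$ and
\[
\Theta_n\asymp n^{2-2k(1-\alpha)} .
\]
The exponent is negative, zero or positive according as $\tau>\tau_k$, $\tau=\tau_k$ or $\tau<\tau_k$. The claims follow from Theorem \ref{main}, Lemma \ref{window} and \eqref{eq-sandwich}.
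\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ARY} L.~Addario-Berry, B.~Reed and D.~C.~Yuan. What is the probability that a random graph with a given degree sequence is connected? arXiv:2604.25725, 2026.

\bibitem{Bol} B.~Bollob\'as. The asymptotic number of unlabelled regular graphs. \emph{J. London Math. Soc. (2)}, 26, 1982.

\bibitem{BGS} L.~Brick, P.~Gao and A.~Southwell. The threshold of symmetry in random graphs with specified degree sequences. \emph{SIAM J. Discrete Math.}, 37, 2023.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. Asymmetric graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 14, 1963.

\bibitem{FH} L.~Federico and R.~van der Hofstad. Critical window for connectivity in the configuration model. \emph{Combin. Probab. Comput.}, 26, 2017.

\bibitem{GO} P.~Gao and Y.~Ohapkin. Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity. \emph{Random Structures Algorithms}, 62, 2023.

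\bibitem{IMM} M.~Isaev, T.~Makai, B.~McKay, P.~Pra{\l}at, J.~Tan and M.~Zhukovskii. Canonical labelling of random regular graphs. arXiv:2602.17567, 2026.

\bibitem{Jan} S.~Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.}, 18, 2009.

\bibitem{KSV} J.~H.~Kim, B.~Sudakov and V.~H.~Vu. On the asymmetry of random regular graphs and random graphs. \emph{Random Structures Algorithms}, 21, 2002.

\bibitem{LM} N.~Linial and J.~Mosheiff. On the rigidity of sparse random graphs. \emph{J. Graph Theory}, 85, 2017.

\bibitem{McK} B.~D.~McKay. Subgraphs of random graphs with specified degrees. \emph{Congr. Numer.}, 33, 1981.

\bibitem{MW} B.~D.~McKay and N.~C.~Wormald. Automorphisms of random graphs with specified vertices. \emph{Combinatorica}, 4, 1984.

\bibitem{VZ} O.~Verbitsky and M.~Zhukovskii. Canonical labeling of sparse random graphs. In \emph{Proc. STACS}, 2025.

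\bibitem{Wri} E.~M.~Wright. Graphs on unlabelled nodes with a given number of edges. \emph{Acta Math.}, 126, 1971.

\end{thebibliography}

\end{document}
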